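# Risk aversion and tolerated default: A threshold for wealth condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a model of trade among operators with different attitudes to risk, simulations have suggested that tolerance of default prevents extreme inequality. We derive the steady-state asset profile when both the population $N$ and the money per head are large, and show that this protection ends at a threshold. If proponents know the psychology of their partners, the threshold is $\kappa\ln N$ quotas per head, with an explicit $\kappa$, and the rational operator collects the excess. For the other two negotiation rules it is of order $N$.

&nbsp;

A basic question about an economy of imperfectly rational agents is whether small biases of judgment, repeated over many transactions, leave the money in very few hands. One well documented bias is the distortion of probabilities described by prospect theory [1]. Anteneodo, Tsallis and Martinez [2] built an automaton in which each operator perceives a probability $p$ as $p^q$, so that $q=1$ is rational. Their simulations, discussed further by Anteneodo and Tsallis [3], indicate that the outcome depends on the treatment of debtors. If debtors are expelled, the most rational operator takes everything. If they stay and merely skip their payments (*opportunistic restraints*, OR), a broad steady state appears. Here we calculate that state and find when it ceases to be broad.

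Much is known about related systems whose stationary law is an explicit product. These include disordered zero-range processes, which behave as ideal Bose gases [4], large closed queueing networks [5], and exchanges of single coins with debts [6]. The Bose analogy used below comes from that literature. In the OR automaton, however, payments have incommensurate sizes that depend on both partners, and no product formula is available. Networks without one have been studied at fixed density by Rybko and Shlosman [7], and at fixed size by reflection methods [8], whose pathwise viewpoint we borrow. Neither limit detects a critical density that diverges with $N$. A logarithmic threshold is familiar for bosons with equally spaced levels [9]. Igoshin, Makarov and Morozov [10] recently found one, by mean-field theory and simulation, for identical agents whose exchanges favor the richer partner. Our contribution is a proof, requiring no formula for the stationary law, that allows size and density to diverge together.

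Let us recall the model [2]. The indices $q_1<\dots<q_N$ are equally spaced in $[Q_1,Q_2]$, with $0\le Q_1<1<Q_2$ and $W=Q_2-Q_1$. We measure the assets $M_j$ from the threshold $M^*$, in units of the quota $S$:

$$x_j=\frac{M_j-M^*}{S}\ge-1,\qquad \sum_jx_j=X=N\rho .$$

Operator $j$ is *solvent* ($H_j=1$) if $x_j\ge0$, and otherwise $H_j=0$. At unit rate, each operator selects a receiver uniformly at random and pays if solvent, as in Eq. (5) of [2]. Self-payments have no effect. Using continuous time changes neither stationary laws nor long time averages.

Let the payer have index $q$ and the receiver index $r$. The payment is a gamble, equal to 1 with probability $P\in(0,1)$ and to 0 otherwise, unless the negotiation replaces it by a sure amount:

- In case A (alter-referential), it is $P^q$ with probability $1/4$ if $q\le1$, and $P^r$ with probability $1/4$ if $r\ge1$.
- In case S (self-referential), it is $P^{\max(1,q)}$ with probability $1/2$ if $r>\max(1,q)$, and $P^{\min(1,r)}$ with probability $1/2$ if $q<\min(1,r)$. At equality these probabilities are halved.
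- In case C (consensual), it is $(P^q+P^r)/2$ if $q<r$, following Eqs. (2) and (3) of [2].

Let $g_{ij}=g(q_i,q_j)$ and $s_{ij}=s(q_i,q_j)$ be the first and second moments of a payment from $i$ to $j$. Define $\pi_j>0$, normalized by $\max_j\pi_j=1$, through the balance equations

$$\pi_jd_j=\frac1N\sum_i\pi_ig_{ij}\equiv c_j,\qquad d_j=\frac1N\sum_ig_{ji}, \tag{1}$$

and put

$$e_j=\frac1{\pi_j}-1,\qquad D_j=\frac1{2Nc_j}\sum_i(\pi_is_{ij}+\pi_js_{ji}). \tag{2}$$

Choose a *leader* $\ell$ with $e_\ell=0$, and let $e_*=\min_{j\ne\ell}e_j$. The predicted assets are

$$\hat x_j=\frac{D_j}{e_j+\mu},\qquad\text{with }\mu>0\text{ fixed by }\sum_j\hat x_j=X. \tag{3}$$

Our argument applies to any payment laws on $[0,1]$ with the following properties, where $C$ denotes constants independent of $N$, $\rho$ and the initial assets.

(H1) $g_{ij}\ge1/C$. Consequently $\pi_j,c_j,d_j,D_j$ lie between positive constants.

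(H2) $\sum_i|g_{i+1,j}-g_{ij}|\le C$ for every $j$.

(H3) As $N\to\infty$, the fraction of operators with $e_j\le\delta$ has a positive lower limit for each $\delta>0$, and its upper limit tends to zero with $\delta$.

Let $\langle\cdot\rangle$ be the average over histories and over times in $[0,T]$, where $T$ is any positive integer multiple of $X^2$. The initial assets are arbitrary, so this covers all stationary laws and all long time averages. Our main result is the following.

*Assume (H1)–(H3). Let $N\to\infty$ and $\rho\to\infty$ in any way such that $X(e_*+\mu)\to\infty$. Then, uniformly in $T$ and in the initial assets,*

$$\sum_j\big|\langle x_j\rangle-\hat x_j\big|=o(X),\qquad \big\langle|x_\ell-\hat x_\ell|\big\rangle=o(X),\qquad \big\langle\max_{j\ne\ell}x_j\big\rangle=o(X). \tag{4}$$

Before proving (4), let us apply it to the three rules. Conditions (H1) and (H2) are immediate. Neighboring rows or columns of $g$ differ by $O(1/N)$ on average, so (1) gives $\pi_{j+1}-\pi_j=O(1/N)$. By compactness, the $\pi_j$ converge uniformly to the solution $\pi(q)$ of the continuum version of (1), which is unique because the kernel is bounded below. We shall see that $\pi(q)$ has finitely many maxima, which gives (H3). We write $\Lambda=\sum_{j\ne\ell}D_j/e_j$.

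In case A, suppose that the rational operator is present. We have $g(q,r)=P+a(q)-b(r)$, where $a(q)=\frac14(P^q-P)_+$ and $b(q)=\frac14(P-P^q)_+$. With bars denoting population averages, (1) is solved by

$$\pi=\frac{d_0-\bar\pi\,b}{d_0+a},\qquad d_0=P-\bar b,\qquad \bar\pi=\frac{d_0^2}{P}\;\overline{(d_0+a)^{-1}} .$$

The leader is therefore the rational operator. Near $q=1$, $e_j$ is asymptotic to $P|\ln P|\,|q_j-1|/(4d_0)$ on the left, and to $\bar\pi$ times this on the right. Hence $Xe_*\ge\rho/C\to\infty$, and (4) always applies. Summing the two harmonic series gives $\Lambda\sim\kappa N\ln N$, with

$$\kappa=\frac{4d_0}{WP|\ln P|}\Big(D_-+\frac{D_+}{\bar\pi}\Big). \tag{5}$$

Here all quantities take their continuum values, and $D_\pm$ are the limits of (2) as $q\to1^\pm$, computed with

$$s(q,r)=P+\tfrac14(P^{2q}-P)\mathbf 1_{q\le1}+\tfrac14(P^{2r}-P)\mathbf 1_{r\ge1}.$$

If $X\mu$ stays bounded, then $\mu=o(e_*)$ and $\hat x_\ell=X-\Lambda+o(X)$. If $X\mu\to\infty$, then $\hat x_\ell=o(X)$ and $\Lambda\ge X-o(X)$. Thus, *in case A, the share of the rational operator is*

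$$\frac{x_\ell}{X}=\Big(1-\frac{\kappa\ln N}{\rho}\Big)_++o(1) \tag{6}$$

*in probability, and the largest of the other shares tends to zero.* For the parameters of [3], namely $P=0.85$ and $q\in[0,4]$, the integrals give $d_0\simeq0.817$, $\bar\pi\simeq0.956$, $D_\pm\simeq0.95$ and $\kappa\simeq11.5$.

In cases S and C, put $I(q)=\int_{Q_1}^q\pi$. Differentiating the continuum balance equation yields

$$W\,d(q)\,\pi'=k(P^q-P)\pi+\tfrac12|\ln P|\,P^qE. \tag{7}$$

For C, $k=2$ and $E=(Q_2-q)\pi-I$. For S, $k=1$, with $E=-I$ when $q<1$ and $E=(Q_2-q)\pi$ when $q>1$. At any critical point $E'=-k\pi$, so that

$$W\,d(q)\,\pi''=-k|\ln P|\,(P+P^q/2)\,\pi<0 .$$

Moreover $\pi'(Q_1)>0>\pi'(Q_2)$, and in case S we have $\pi'(1^-)<0<\pi'(1^+)$. Hence $\pi$ has exactly one local maximum for C, and one on each side of $q=1$ for S, as in the simulated profiles [3]. All are interior and nondegenerate.

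Near these maxima, subtracting consecutive equations (1) expresses $N(\pi_{j+1}-\pi_j)$ as a smooth function of $q_j$, $\pi_j$, $d_j$, $N^{-1}\sum_{i<j}\pi_i$ and $1/N$. Subtracting once more shows that the rescaled second differences converge to $\pi''$. It follows that

$$e_{\ell+n}\le Cn^2/N^2,\qquad \Lambda\le CN^2+C/e_* .$$

Suppose $X=o(N^2)$. If $X\mu$ were bounded along a subsequence, each of any fixed number of neighbors of $\ell$ would have $\hat x_j\ge X/C$, contradicting (3). So $X\mu\to\infty$. We conclude that *in cases S and C the largest share tends to zero if $1\ll\rho\ll N$, whereas the leader's share tends to one if $\rho\gg N$ and $Xe_*\to\infty$.* The last condition only excludes a near tie for the leadership.

Equation (3) resembles the approximate form $\mathrm{const}/(\mathrm{const}+V^{\max}-V_j)$ proposed in [2], where $V_j=N^{-1}\sum_i(g_{ij}-g_{ji})$. However, (4) shows that the money gathers at the absolute maximum $q^*$ of $\pi$, which need not be an extremum of $V$. Indeed, $WV'$ is the right side of (7) evaluated with $\pi\equiv1$. In case C this gives

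$$WV'(q^*)=-\tfrac12|\ln P|\,P^{q^*}\int_{Q_1}^{q^*}(1-\pi)<0 .$$

&nbsp;

Let us now prove (4). By the Markov property it suffices to take $T=X^2$ and deterministic initial assets. We write $F(s,t)=F(t)-F(s)$ for increments, and "whp" for "with probability tending to one". The plan is to show that all operators are driven by one common process, to bound their assets from below, and to let conservation of money supply the upper bounds.

The matrix $K_{ji}=\pi_ig_{ij}/(Nc_j)$ is stochastic and has $(c_j)$ as an invariant measure. Its entries lie between $1/(CN)$ and $C/N$, so its powers converge geometrically, uniformly in $N$. For vectors with $\sum_jc_j\psi_j=0$, the series $Z\psi=\sum_{k\ge0}K^k\psi$ therefore satisfies

$$(1-K)Z\psi=\psi,\qquad |(Z\psi-\psi)_j|\le\frac CN\sum_i|\psi_i| .$$

Set $y_j=x_j/c_j$, $y^0=X/\sum_jc_j$ and $w=Z(y-y^0)$. Then $w_j=y_j+O(\rho)$.

With $u_j=H_j/\pi_j$, the drift of $y$ is $(K-1)u$. Hence the drift of $w_j$ is $u^0-u_j$, where $u^0=\sum_ic_iu_i/\sum_ic_i$. Introducing the common process $U(t)=\int_0^t(u^0-1)$, we obtain the exact relation

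$$w_j(s,t)=U(s,t)+(t-s)-\frac1{\pi_j}\int_s^tH_j+m_j(s,t). \tag{8}$$

Here $m_j$ is a compensated jump martingale. When $i$ pays $k$, it jumps by at most $C(\delta_{ji}+\delta_{jk}+1/N)$. In particular,

$$w_j(s,t)\ge U(s,t)-e_j(t-s)+m_j(s,t), \tag{9}$$

with equality if $j$ is solvent throughout $[s,t)$.

We need three estimates, whose proofs come afterwards. Call deterministic rates $\gamma_j$ *admissible* if

$$e_j/2\le\gamma_j\le C,\qquad X\min_j\gamma_j\to\infty,\qquad \sum_j1/\gamma_j\le CX .$$

For such rates define

$$Y_j(t)=\sup_{0\le s\le t}\,[m_j(s,t)-\gamma_j(t-s)],\qquad f_j=\frac{D_j}{c_j\gamma_j}.$$

The first two estimates say that whp, simultaneously for all $i,j$ and all $s\le t\le T$,

$$|m_j(s,t)|\le\tfrac12\gamma_j(t-s)+o(X), \tag{10}$$

$$\sum_jK_{ij}\,[Y_j(t)-f_j]\le o(\rho). \tag{11}$$

The third concerns admissible rates of the form $\gamma_j=e_j+\nu$. If whp

$$U(t)\ge-\nu t-CX\quad\text{for all }t\le T, \tag{12}$$

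then, for every fixed $\delta>0$ and every deterministic set $J$ of operators,

$$\sum_{j\in J}\langle\min(x_j,\delta X)\rangle\ge\sum_{j\in J}\frac{D_j}{e_j+\nu}-o(X). \tag{13}$$

A barrier argument turns (10) and (11) into two statements about the dynamics.

*(i) If the rates $e_j+\nu$ are admissible and $\sum_jD_j/(e_j+\nu)\le(1-\varepsilon)X$ for a fixed $\varepsilon>0$, then (12) holds whp.*

*(ii) If $Xe_*\to\infty$ and $\Lambda\le CX$, then whp $x_\ell(t)\ge X-\Lambda-o(X)$ for all $t\le T$ outside an initial interval of length $o(T)$.*

To prove them, we choose a slope $\eta$, admissible rates, and a vector $p$ with $\sum_jc_jp_j=X$.

- For (i), take $\eta=-\nu$ and $\gamma_j=e_j-\eta$, and let $p_j-f_j$ be independent of $j$. This difference is at least $\varepsilon\rho$.
- For (ii), take $\eta=\sqrt{e_*/X}$, so that $1/X\ll\eta\ll e_*$. Fix any $\varepsilon>0$. Put $\gamma_j=e_j-\eta$ and $p_j=f_j+\varepsilon\rho$ for $j\ne\ell$, and $\gamma_\ell=\eta$. Then $c_\ell p_\ell\ge X-\Lambda-\varepsilon X-o(X)$.

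Let $\Theta=U-w+Z(p-y^0)$ and $\Psi=K\Theta$. Then

$$y-p=\Psi-\Theta,\qquad \Psi_j=U+O(\rho). \tag{14}$$

Choose $B_0=-CX$ below all the numbers $\Psi_j(0)$, $\Theta_j(0)$ and $\Theta_j(0)-p_j$. For (i) the barrier is $B(t)=B_0+\eta t$. For (ii) it is

$$B(t)=\min\Big\{B_0+\eta t,\ \inf_{s\le t}\,[\Theta_\ell(s)+\eta(t-s)]\Big\}.$$

In both cases $B(s,t)\le\eta(t-s)$.

Suppose that (10) and (11) hold, and that $t\le T$ is the first time at which $\Psi_i(t)\le B(t)$ for some $i$. Consider any operator $j$, excluding $\ell$ in (ii). Let $s$ be the start of its current solvent period, with $s=t$ if it is insolvent. If $s>0$, then $y_j(s)\le C$, and $\Psi_j(s)\ge B(s)-C$ because the jumps of $\Psi_j$ are bounded. So $\Theta_j(s)\ge B(s)+p_j-C$ by (14). This also holds if $s=0$, by the choice of $B_0$. Equality in (9) now gives

$$\Theta_j(t)=\Theta_j(s)+e_j(t-s)-m_j(s,t)\ge B(t)+p_j-Y_j(t)-C .$$

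In (ii) we also have $\Theta_\ell(t)\ge B(t)$ and $K_{i\ell}(f_\ell+\varepsilon\rho)=o(\rho)$. Averaging with the weights $K_{ij}$ and using (11), we obtain $\Psi_i(t)\ge B(t)+\varepsilon\rho-o(\rho)$, a contradiction.

Thus every $\Psi_i$ stays above $B$, which proves (i) by (14). In (ii) it gives $y_\ell>p_\ell-(\Theta_\ell-B)$. By (9) and (10), $\Theta_\ell(s,t)\le\eta(t-s)/2+o(X)$. Consequently $\Theta_\ell(t)-B(t)\le o(X)$ once $t\ge CX/\eta$, and $X/\eta=o(T)$. Since $\varepsilon$ is arbitrary, (ii) follows.

We can now deduce (4). Passing to subsequences, there are two possibilities.

- If $X\mu\to\infty$, then $\hat x_\ell=o(X)$. Choose $\nu>\mu$ with $\sum_jD_j/(e_j+\nu)=(1-\varepsilon)X$, apply (i) and (13), and let $\varepsilon\to0$.
- If $X\mu$ is bounded, then $Xe_*\to\infty$, $\hat x_\ell\ge X/C$ and $\Lambda=X-\hat x_\ell+o(X)$. Take $\nu=\sqrt{e_*/X}$. Then $D_\ell/\nu=o(X)$, and $D_j/(e_j+\nu)\sim\hat x_j$ uniformly in $j\ne\ell$. Apply (i), (13) and (ii).

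In either case, for every set $J$ not containing $\ell$,

$$\sum_{j\in J}\langle\min(x_j,\delta X)\rangle\ge\sum_{j\in J}\hat x_j-o(X),\qquad \langle(\hat x_\ell-x_\ell)_+\rangle=o(X). \tag{15}$$

Taking for $J$ all operators except $\ell$, conservation of money gives

$$\langle x_\ell\rangle+\sum_{j\ne\ell}\langle(x_j-\delta X)_+\rangle\le\hat x_\ell+o(X).$$

Since $\delta$ is arbitrary, this and (15) prove the last two assertions of (4). Taking instead $J=\{j\ne\ell:\langle x_j\rangle<\hat x_j\}$ gives $\sum_j(\hat x_j-\langle x_j\rangle)_+=o(X)$. The differences $\hat x_j-\langle x_j\rangle$ sum to zero, so the first assertion follows too.

&nbsp;

It remains to establish (10), (11) and (13). The martingales $m_j$ are dependent, their variances depend on the state, and the operators relax on widely different time scales. We therefore treat each scale separately.

Fix $\varepsilon>0$. Divide the operators into a bounded number of deterministic classes, specified later. Divide each class into *groups* according to $\gamma\le\gamma_j<2\gamma$, with $\gamma$ an integer power of 2. For a group of $n$ operators write $\zeta=\gamma X$ and $\tau=\gamma^{-2}$, and let $\mathrm{Av}$ denote the average over the group with weights proportional to $c_j$. Then

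$$\sum_{\rm groups}n/\gamma\le CX,\qquad n\le C\zeta,\qquad T=\zeta^2\tau .$$

The values of $\zeta$ lie in a geometric progression, and the smallest diverges. We may therefore discard an event of probability $O(1/\zeta)$ for each group. The bounds below hold outside such events, for times up to $2T$, and all $o(\cdot)$ terms are uniform over groups.

*First, we bound individual fluctuations.* For a constant $\Gamma>0$ with $\Gamma\gamma\le C$, put

$$R_j^\Gamma(t)=\Gamma\gamma\sup_{s\le t}\,[\,|m_j(s,t)|-\Gamma\gamma(t-s)\,].$$

This is the larger of two processes $R^\pm$ reflected at zero, one for each sign of $m_j$. Let $\varphi_j=\cosh(\lambda R^\pm)$. Since $\cosh$ is smallest, with zero slope, at the origin, reflection does not increase $\varphi_j$. By Taylor's formula there is a constant $\lambda_0\le1$ such that, for $\lambda\le\lambda_0$, the drift of $\varphi_j$ is at most

$$(\Gamma\gamma)^2\,[-\lambda\sinh(\lambda R^\pm)+C\lambda^2\varphi_j]\le\lambda(\Gamma\gamma)^2(1-\varphi_j/2). \tag{16}$$

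Thus $\varphi_j-\lambda(\Gamma\gamma)^2t$ is a supermartingale, and $\varphi_j$ reaches $\zeta^4/2$ before time $2T$ with probability $O(\zeta^{-2})$. A union bound gives, for all $j$ in the group and all $t$,

$$R_j^\Gamma(t)\le(4/\lambda_0)\ln\zeta . \tag{17}$$

With $\Gamma=1/2$ this proves (10). It also shows that the groups with $n<\zeta^{1/2}$ contribute at most $CX\sum\zeta^{-1/2}\ln\zeta=o(X)$ to $\sum_j(Y_j+f_j)$. From now on we assume $n\ge\zeta^{1/2}$.

*Second, we bound group averages.* We use Freedman's inequality in continuous time [11]. A martingale started at zero, with jumps at most $\Delta$ in modulus and predictable quadratic variation at most $\Sigma$, reaches modulus $\theta$ with probability at most $2\exp[-\theta^2/(2\Sigma+2\Delta\theta)]$.

Take a set of $n'$ operators. Attach to each a compensated jump martingale whose jumps are at most $A\gamma$ times those of $m_j$ in modulus, where $A\ge1$. Average these martingales with weights at most $C/n'$. Transactions involving the set occur at rate $O(n')$ and move the average by $O(A\gamma/n')$. The others occur at rate $O(N)$ and move it by $O(A\gamma/N)$. Over a time $O(\tau)$ we thus have $\Sigma=O(A^2/n')$, and for fixed $\theta>0$

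$$\Pr(\text{the average oscillates by more than }\theta)\le2e^{-n'/(C_\theta A^2)}. \tag{18}$$

We shall always have $n'\ge\zeta^{1/2}/C$ and $A\le C\zeta^{1/8}$. So (18) can be used simultaneously for polynomially many, in $\zeta$, intervals and averages.

Apply this to the martingale parts of the $\varphi_j$, stopped when (17) fails, with $\lambda=\lambda_0/32$. Before stopping, $\varphi_j\le\zeta^{1/8}$. The martingale part of $\mathrm{Av}\,\varphi_j$ then oscillates by less than $\lambda/2$ on each successive interval of length $(\Gamma\gamma)^{-2}$. While $\mathrm{Av}\,\varphi_j\ge3$, the drift (16) removes at least $\lambda/2$ per interval. Hence this average never reaches 4, and

$$\mathrm{Av}\,\exp[\lambda R_j^\Gamma(t)]\le16\quad\text{for all }t. \tag{19}$$

In particular $\mathrm{Av}\,Y_j\le C/\gamma$. For any $\delta'>0$, the groups with $\gamma\rho>\varepsilon$ satisfy

$$\sum n/\gamma\le CN/\delta'+(\rho/\varepsilon)\,\#\{j:e_j\le\delta'\}.$$

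By (H3), they too contribute $o(X)$ to $\sum_j(Y_j+f_j)$. We may therefore assume $\gamma\rho\le\varepsilon$. Then $\gamma\to0$, $\rho=o(\tau)$, and $\pi_j\to1$ within the group.

*Third, we identify the variances.* Fix $L$ and consider a window $[t-L\tau,t]$. Call it *active* if it lies in $[0,T]$ and $U(t-L\tau,t)\ge-\gamma^{1/2}\tau$.

Average (8) over the operators with $e_i\le\delta'$, who form a positive fraction of the population. By (18), for every subinterval of the window,

$$U(s,s')\le\delta'(s'-s)+C_{\delta'}\rho+1/\gamma .$$

As $\delta'$ is arbitrary, $U(s,s')\le o(\tau)$. In an active window it follows that $|U(s,s')|=o(\tau)$ for every subinterval.

The predictable quadratic variation of $m_j$ grows at the rate

$$\frac1{Nc_j^2}\sum_i(H_is_{ij}+H_js_{ji})+O(1/N). \tag{20}$$

If each $H$ were replaced by the corresponding $\pi$, the main term would be $v_j=2D_j/c_j$. By (8) and (18),

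$$\int_s^{s'}\frac1N\sum_iH_is_{ij}=[s'-s+U(s,s')]\,\frac1N\sum_i\pi_is_{ij}+O(\rho+1/\gamma).$$

For the other term of (20) we always have $H_j\le\pi_j+o(1)$. For a lower bound in an active window, apply (8) between the first and last instants $s,s'$ of insolvency of $j$, at which $w_j=O(\rho)$. The time spent insolvent is at most $o(\tau)+|m_j(s,s')|$. By (19) at time $t$, the group average of this quantity is $o(\tau)$.

Now rescale the window to $0\le r\le L$, and let $\omega_j(r)$ be $\gamma$ times the increment of $m_j$ since its start. We take $m_j=0$ at negative times. Let $\Sigma_j$ be the predictable quadratic variation of $\omega_j$, and set

$$E_j^\pm(r)=\sup_{r'\le r}\ \pm[\Sigma_j(r',r)-v_j(r-r')].$$

These processes are bounded and Lipschitz. We have shown that

$$\mathrm{Av}\sup_rE_j^+=o(1)\ \text{ in every window},\qquad \mathrm{Av}\sup_rE_j^-=o(1)\ \text{ in active windows}. \tag{21}$$

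*Fourth, we compare with Brownian motion.* Fix a step $h$ dividing $L$, and a number $\beta>0$. For $0\le k\le L/h$ put $t_k=t-kh\tau$ and

$$\xi_{jk}=\gamma\,[m_j(t_k,t)-\gamma_j(t-t_k)],\qquad G(\xi)=\frac1\beta\ln\sum_ke^{\beta\xi_k}.$$

For a fixed vector $z$, let $F(z)=\mathrm{Av}\,G(\xi_j+z)$. Let $F^0(z)$ be its expectation when each $m_j$ is replaced by a Brownian motion of variance $v_j$ per unit time. With drift $-\gamma_j$, such a motion has a supremum of mean $v_j/(2\gamma_j)=f_j$. We can therefore take $L$ large, then $h$ small, then $\beta$ large, independently of the group, so that

$$0\le G(\xi)-\max_k\xi_k\le\varepsilon,\qquad |F^0(0)-\gamma\,\mathrm{Av}f_j|\le2\varepsilon .$$

We claim that, at all times $t$ of any given grid of step $h\tau$,

$$F(z)\le F^0(z)+\varepsilon,\qquad\text{and}\qquad F(z)\ge F^0(z)-\varepsilon\ \text{ if the window is active}. \tag{22}$$

To see this, consider the expected value of $G(\xi_j+z)$ when $\omega_j$ is continued after $r$ by an independent Brownian motion of variance $v_j$. Between grid points this is a function of $r$ and $\omega_j(r)$ that solves the backward heat equation. It is convex in $\omega_j(r)$, with bounded derivatives of orders one to four. Call its second derivative $\sigma_j(r)\ge0$. Itô's formula for jump processes, with a third order Taylor remainder, shows that $G(\xi_j+z)$ minus its Brownian expectation equals

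$$\text{martingale}+\frac12\int_0^L\sigma_j\,(d\Sigma_j-v_j\,dr)+O(\gamma).$$

Use $\pm(d\Sigma_j-v_jdr)\le dE_j^\pm$ and integrate $\sigma_j\,dE_j^\pm$ by parts on each grid cell. Since $\sigma_j$ is bounded and has bounded drift there, the result is $O(\sup E_j^\pm)$ plus another martingale. Both martingales have jumps bounded by a constant times those of $\omega_j$. So (18) and (21) give (22).

*We can now prove (11).* Take $\Gamma=h^{-1/2}$. In the supremum defining $Y_j$, separate the times before the window and round the others up to the grid. This gives

$$\gamma Y_j(t)\le G(\xi_j)+\big(2R_j^{1/2}(t)-L/2\big)_++h^{1/2}\big(1+\max_kR_j^\Gamma(t_k)\big).$$

By (19) and Jensen's inequality, the last two terms have averages at most $Ce^{-\lambda L/4}$ and $Ch^{1/2}\ln(2+L/h)$. The choice of $L$ and $h$ can make both smaller than $\varepsilon$. Then (22) yields

$$\mathrm{Av}\,Y_j(t)\le\mathrm{Av}f_j+C\varepsilon/\gamma \tag{23}$$

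on the grid. For other times $t'$, let $t$ be the next grid point. The inequality $Y_j(t')\le Y_j(t)-m_j(t',t)+2h/\gamma$, together with (18), extends (23) to $t'$.

Choose as classes at most $C/\varepsilon$ blocks of consecutive operators, each with $\sum c_jf_j\le\varepsilon X$. This is possible because $\max_jf_j=o(X)$. By (H1) and (H2), the factor $NK_{ij}/c_j=g_{ji}/(d_jc_i)$ is bounded and has bounded variation in $j$, uniformly in $i$. Replace it by its maximum on each block and apply (23). The replacement and the errors in (23) each cost at most $C\varepsilon\rho$. Letting $\varepsilon\to0$ proves (11).

*Finally, we prove (13).* Take $J$ and its complement as the classes, and consider a group in $J$. Let $\tilde U(t)=U(t)+\nu t$. At a grid time $t\in[L\tau,T]$, put $z_k=\gamma\tilde U(t_k,t)$. By (9),

$$\gamma y_j(t)\ge\max_k(\xi_{jk}+z_k)-C\varepsilon . \tag{24}$$

By (18), $\mathrm{Av}\,\xi_{jk}\ge-2L-1$. Since $\mathrm{Av}\,y_j\le CX/n$, averaging (24) shows that $z_k\le o(\zeta)$. Also $\xi_{jk}\le o(\zeta)$ by (10). The right side of (24) is thus at most $o(\gamma X)$, so (24) remains true with $y_j$ replaced by $y_j^\delta=\min(x_j,\delta X)/c_j$.

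Let $\chi=\nabla F^0(0)$. This is a deterministic probability vector whose entries are bounded below, uniformly over groups. We claim that

$$\gamma\,\mathrm{Av}\,y_j^\delta(t)\ge\gamma\,\mathrm{Av}f_j+\chi\cdot z-C\varepsilon . \tag{25}$$

Fix a large constant $z^*$ and distinguish two cases.

- If $\max z-\min z>z^*$, then $\mathrm{Av}\max_k(\xi_{jk}+z_k)\ge\max z-2L-1\ge\chi\cdot z+z^*\min\chi-2L-1$. For large enough $z^*$ this implies (25).
- Otherwise, since $z_0=0$, the vector $z$ lies in a fixed cube. The window is then active, because $\nu<2\gamma$. Apply (22) on a finite $\varepsilon$-net of the cube, noting that $G$ is 1-Lipschitz in the maximum norm. Convexity gives $F^0(z)\ge F^0(0)+\chi\cdot z$, and (25) follows.

Now average (25) over the grid times, whose number is asymptotic to $\zeta^2/h$. The sum of the $z_k$ over these times telescopes to $k$ terms $\gamma\tilde U(s,s')$ with $s\le2L\tau$. We have $\tilde U(s')\ge-CX$ by (12), and $\tilde U(s)\le CX$ by (9) and (10). So the grid average of $z_k$ is at least $-CL/\zeta$, which tends to zero.

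Thus whp the grid average of $\mathrm{Av}\,y_j^\delta$ is at least $\mathrm{Av}f_j-C\varepsilon/\gamma$. In all circumstances $y_j^\delta\ge-C$. Taking expectations and integrating over the offset of the grid, we obtain

$$\mathrm{Av}\,\langle y_j^\delta\rangle\ge\mathrm{Av}f_j-C\varepsilon/\gamma .$$

Multiply by the sum of the $c_j$ over the group and add over groups. The discarded operators have total $\sum c_jf_j=o(X)$, and each has $x_j\ge-1$. Letting $\varepsilon\to0$ gives (13), and the proof of (4) is complete.

&nbsp;

Tolerance toward debtors therefore gives the population a finite capacity for holding money, beyond which the excess goes to a single operator. The capacity depends strongly on what proponents know. When they know the risk attitude of their partners, $\pi$ has a cusp at $q=1$ and the capacity is only $\kappa\ln N$ quotas per head. When they do not, or when they act by consensus, the maximum is smooth and the capacity is of order $N$.

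These statements are asymptotic. They give no error bound at the values $N=40$ and $\rho=9$ simulated in [3]. They also leave open the crossover $\rho\sim N$ in cases S and C, near ties for the leadership, and the extension proposed in [2,3] in which $q$ responds to the operator's assets.
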